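\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{{\rm\bf Z}}
\newcommand{\RR}{{\rm\bf R}}
\newcommand{\CC}{{\rm\bf C}}
\newcommand{\EU}{{\rm\bf S}}
\newcommand{\TT}{{\rm\bf T}}
\newcommand{\vv}{{\rm\bf v}}
\newcommand{\ww}{{\rm\bf w}}
\newcommand{\At}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\def\Qed{\hfill$\Box$\medbreak}

\title{Structurally stable spiral attractors containing Bykov cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{AMS Subject Classifications}

Primary: 37D45

Secondary: 34C37, 37C20, 37C29, 37C40, 37C81

\begin{abstract}
An attractor of a three-dimensional flow that contains a saddle-focus is expected to be a quasi-attractor: arbitrarily small perturbations should create tangencies and periodic sinks in it. We show that this fails for flows with a rotational symmetry. For every rotation of finite order of a closed orientable three-manifold, there is a $C^2$--open set of equivariant vector fields having a transitive attractor that contains Bykov cycles. The attractor is structurally stable, has neither tangencies nor sinks, and supports an SRB measure that describes almost every trajectory in its basin. The eigenvalues and the chirality of the saddle-foci may be prescribed, with a single equality excluded.

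For suitable finite groups acting on the three-torus and on the three-sphere, the attractor may be the whole manifold. This gives open sets of symmetric incompressible flows that are ergodic with positive entropy, and these sets contain trigonometric polynomial and polynomial vector fields.
\end{abstract}

\section{Introduction}

Chaotic attractors of three-dimensional flows that contain an equilibrium are usually either of Lorenz type or of spiral type. The first kind is understood. Morales, Pacifico and Pujals \cite{MPP} proved that a $C^1$--robustly transitive attractor containing an equilibrium is singular hyperbolic, and this rules out saddle-foci. For the second kind, the standard picture is that of a \emph{quasi-attractor} \cite{AS}. A saddle-focus rolls the invariant manifolds of nearby periodic solutions into spirals, the spirals produce tangencies, and the tangencies produce sinks \cite{OS}. Turaev and Shilnikov \cite{TS} found a spiral attractor that is robustly free of sinks, but it needs four dimensions. In dimension three, persistence has been sought only in a measure-theoretic sense \cite{PRV}.

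The question of whether spiral chaos can be robust is especially natural for symmetric flows. A rotational symmetry forces one-dimensional connections between saddle-foci to persist, so Bykov cycles \cite{Bykov} occur in open sets of equivariant vector fields. Work on these cycles has confirmed the quasi-attractor picture. Labouriau and Rodrigues \cite{LR} showed that, for an open class of cycles whose nodes have different chirality, tangencies occur densely and arbitrarily near the cycle. They also found tangencies for nodes of the same chirality, this time away from the cycle \cite{LR2}. Strange attractors near such networks have been obtained for special sets of parameters \cite{Rodrigues}.

We prove that a Bykov cycle can nevertheless be part of an attractor that is as well behaved as a hyperbolic one, for all vector fields in an open set. The attractor is transitive and structurally stable, and has a unique physical measure. Any rotational symmetry will do, and so will either chirality and almost any eigenvalues. With more symmetry the attractor may fill $\TT^3$ or $\EU^3$, although neither manifold carries an Anosov flow.

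\bigbreak

The construction starts from the suspension of a hyperbolic surface map. We blow up a periodic trajectory into a torus, as in Fried \cite{Fried}, and then collapse the torus along the direction of the flow. This replaces the periodic trajectory by an invariant circle with four saddle-foci. When the operation is undone, a $C^2$--small perturbation tangent to the circle becomes a Lipschitz-small perturbation of the surface map.

Several ingredients have precedents. Arroyo and Pujals \cite{AP} proved that blown-up pseudo-Anosov maps are $C^2$--robustly transitive on surfaces with boundary. MacKay \cite{MacKay} built a mixing flow in a container that is structurally stable among incompressible flows with no-slip boundary. The idea of obtaining robustness from a blown-up hyperbolic system is due to these authors, whose flows and maps live on manifolds with boundary. Jiang and Zhang \cite{JZ} recently constructed a smooth exponentially mixing flow on $\TT^3$, with sixteen equilibria, by surgery on four periodic trajectories of an Anosov suspension. Our unperturbed model on $\TT^3$ has the same ingredients, and we claim no priority for it: our result concerns all its symmetric perturbations, conservative or not. See also \cite{BP} for a flow on $\EU^3$ with equilibria on an invariant knot, and \cite{BD} for the topological classification of a single connection between saddle-foci.

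Robustness is proved here in the $C^2$ topology, for perturbations that keep the circles invariant, as symmetric perturbations do. Nothing is claimed when the connections are broken.

\bigbreak
\textbf{Structure of the article:}
Theorems~\ref{thA} and~\ref{thB} are stated in Section~\ref{secDescription}, and Section~\ref{secConsequences} draws some consequences. The model and its first return map are described in Section~\ref{secLocal}. Section~\ref{secStability} proves a general stability result, Theorem~\ref{thGeneral}. In Section~\ref{secExamples} we apply it to two families of examples, and this proves the main theorems. The last section returns to the role of chirality.

\section{Description of the problem}\label{secDescription}

\subsection{Preliminaries}

Let $f$ be a $C^2$ vector field on a three-manifold, with flow $f^t$. A compact invariant set $\At$ is \emph{attracting} if it has an open neighbourhood $\mathcal V$ such that $f^t(\overline{\mathcal V})\subset\mathcal V$ for large $t$ and $\At=\bigcap_{t\ge0}f^t(\overline{\mathcal V})$. Two invariant sets are \emph{topologically equivalent} if a homeomorphism between them sends oriented trajectories to oriented trajectories.

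An \emph{SRB measure} is an ergodic invariant probability, with a positive Lyapunov exponent, whose conditional measures on unstable manifolds are absolutely continuous. The \emph{basin} of a measure is the set of points whose forward time averages converge to it.

We write $\vv$ and $\ww$ for saddle-foci with eigenvalues
\begin{equation}\label{eigen}
-C_\vv\pm i\omega_\vv,\ E_\vv
\qquad\text{and}\qquad
E_\ww\pm i\omega_\ww,\ -C_\ww,
\end{equation}
where $C_\vv,E_\vv,C_\ww,E_\ww>0$ and $\omega_\vv,\omega_\ww\neq0$. They form a \emph{Bykov cycle} if their one-dimensional invariant manifolds share a trajectory $[\vv\to\ww]$ and the surfaces $W^u(\ww)$ and $W^s(\vv)$ have a transverse intersection.

Orient the normal bundle of $[\vv\to\ww]$, and give $\omega_\vv$ and $\omega_\ww$ the signs of the rotation around this connection. Following \cite{LR}, the nodes have \emph{different chirality} if $\omega_\vv\omega_\ww<0$, and the \emph{same chirality} otherwise. The \emph{twisting} of the connection is
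$$
K=\frac{\omega_\vv}{C_\vv}+\frac{\omega_\ww}{E_\ww}.
$$
It vanishes only when the chirality is different and the parameter $\gamma$ of \cite{LR} equals $1$.

\subsection{Hypotheses}

We call an attracting set $\At$ a \emph{genuine spiral attractor} if it has the following properties.

\begin{description}
\item[(P1)] $\At$ contains a dense forward trajectory, and periodic trajectories are dense in $\At$.
\item[(P2)] $\At$ contains equilibria. All of them are saddle-foci, and each branch of their one-dimensional invariant manifolds is part of a Bykov cycle in $\At$.
\item[(P3)] All periodic trajectories in $\At$ are hyperbolic saddles. The two-dimensional stable and unstable manifolds of equilibria and periodic trajectories of $\At$ only meet transversely.
\item[(P4)] $\At$ is the support of an SRB measure of positive entropy, whose basin contains Lebesgue almost every point attracted to $\At$.
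\end{description}

\subsection{Statement of the main results}

A \emph{rotation} of a closed connected orientable three-manifold is an orientation preserving diffeomorphism of finite order $m\ge2$ that has a fixed point. Its fixed set is a union of circles, and every equivariant vector field is tangent to them. An example is the map $(x_1,x_2,x_3,x_4)\mapsto(-x_1,-x_2,x_3,x_4)$ of $\EU^3$, used in \cite{LR}.

\begin{theorem}\label{thA}
Let $\kappa$ be a rotation of a closed connected orientable three-manifold, and prescribe numbers as in \eqref{eigen} with $K\ne0$. There are a $\kappa$--equivariant $C^\infty$ vector field $X$ and a $C^2$--neighbourhood $\mathcal U$ of $X$ in the space of $\kappa$--equivariant vector fields, such that:
\begin{enumerate}
\item every $f\in\mathcal U$ has a genuine spiral attractor $\At_f$, with four equilibria;
\item $\At_f$ is topologically equivalent to $\At_X$, by an equivariant homeomorphism;
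\item the saddle-foci in $\At_X$ have the prescribed eigenvalues and chirality.
\end{enumerate}
\end{theorem}

For the second result, let $(M,G)$ be one of the following two pairs.
\begin{itemize}
\item $M=\TT^3=(\RR/2\pi\ZZ)^3$, and $G\cong A_4$ is generated by
$$
(x,y,z)\mapsto(y,z,x)\qquad\text{and}\qquad(x,y,z)\mapsto(x+\pi,-y,\pi-z).
$$
These are symmetries of the ABC flow $(\sin z+\cos y,\ \sin x+\cos z,\ \sin y+\cos x)$.
\item $M=\EU^3\subset\CC^2$, and $G$ is the dihedral group of order ten generated by
$$
(z_1,z_2)\mapsto(e^{2\pi i/5}z_1,e^{4\pi i/5}z_2)\qquad\text{and}\qquad(z_1,z_2)\mapsto(\bar z_1,\bar z_2).
$$
\end{itemize}

\begin{theorem}\label{thB}
For each of these pairs and each choice of chirality, there is a non-empty $C^2$--open set $\mathcal U$ of $G$--equivariant vector fields on $M$ such that:
\begin{enumerate}
\item for every $f\in\mathcal U$, the whole manifold $M$ is a genuine spiral attractor;
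\item any two elements of $\mathcal U$ are topologically equivalent, by an equivariant homeomorphism of $M$;
\item every divergence-free $f\in\mathcal U$ is ergodic for the volume, with positive entropy;
\item $\mathcal U$ contains divergence-free vector fields that are trigonometric polynomials on $\TT^3$, respectively polynomials on $\EU^3$.
\end{enumerate}
\end{theorem}

\section{Dynamical Consequences}\label{secConsequences}

\subsection{Robustness without domination}

The robust chaotic attractors of three-dimensional flows that have been understood so far are hyperbolic or singular hyperbolic. Both are instances of pseudohyperbolicity, which requires a dominated splitting of the tangent bundle. It is conjectured in \cite{GKT} that a chaotic attractor is either pseudohyperbolic or a quasi-attractor. The analogue of this alternative for symmetric flows is false in the $C^2$ topology, as is the analogue of the theorem of \cite{MPP}.

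\begin{corollary}
The attractors of Theorems~\ref{thA} and~\ref{thB} have no dominated splitting. Yet no $C^2$--small equivariant perturbation creates a periodic sink or a homoclinic tangency near them.
\end{corollary}

\textbf{Proof:}
In a dominated splitting, the more contracted bundle would have dimension two at $\vv$ and dimension one at $\ww$. This is impossible over a connected set. The second assertion follows from (P3) and the openness of $\mathcal U$.
\Qed

\subsection{Eigenvalues}

Theorem~\ref{thA} allows $C_\vv>E_\vv$ and $C_\ww>E_\ww$ with different chirality, the regime in which \cite{LR} obtains infinitely many sinks. It also allows the divergences $E_\vv-2C_\vv$ and $2E_\ww-C_\ww$ to have opposite signs, a case proposed in \cite{LR} as a possible source of mixed dynamics. Thus, while the connections persist and $K\neq0$, no condition on the eigenvalues alone can force sinks or sources.

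\subsection{Polynomial equations}

The proofs use the symmetry only to keep some circles invariant. This gives the next result, proved in Section~\ref{secExamples}.

\begin{corollary}\label{corPoly}
There is a polynomial vector field in $\RR^3$ with a genuine spiral attractor that contains a round circle. The attractor is structurally stable under $C^2$--small perturbations tangent to that circle.
\end{corollary}

Our arguments give no bound for the degree, either here or in Theorem~\ref{thB}.

\section{Local Dynamics near the saddle-foci}\label{secLocal}

\subsection{The model}

We start with the following data.
\begin{description}
\item[(B1)] An orientation preserving $C^\infty$ diffeomorphism $g$ of an oriented surface $S$, with a topologically mixing hyperbolic attractor $\Lambda$ of unstable dimension one. The Anosov case $\Lambda=S$ is allowed.
\item[(B2)] A finite non-empty set $Z\subset\Lambda$ of fixed points, and numbers $a,b>0$, such that $g(p,q)=(e^{2\pi a}p,e^{-2\pi b}q)$ in local coordinates around each $o\in Z$.
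\item[(B3)] For each $o\in Z$, both branches of $W^s(o)\setminus\{o\}$ meet $\Lambda$.
\end{description}
We use the theory of hyperbolic sets as presented in \cite{KH}. Since $\Lambda$ is mixing, each stable manifold is dense in it. Applying this to a point with dense forward orbit gives:
\begin{equation}\label{denseArc}
\text{every arc of an unstable leaf contains a point with dense forward orbit in $\Lambda$.}
\end{equation}

Let $M^\circ$ be the quotient of $(S\setminus Z)\times\RR$ by $(x,\theta+2\pi)\sim(g(x),\theta)$, with the vector field $\partial_\theta$. We identify the cross-section $\{\theta=0\}$ with $S\setminus Z$, so that the first return map is $g$. Near the end of $M^\circ$ that corresponds to $o\in Z$, put
$$
\xi=re^{iz}=e^{a\theta}p+ie^{-b\theta}q .
$$
This function is well defined on $M^\circ$. In the coordinates $r\in(0,r_0]$ and $z,\theta\in\RR/2\pi\ZZ$, with $r_0$ small, the flow is
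\begin{equation}\label{polar}
\frac{\dot r}{r}=\ell(z):=a\cos^2z-b\sin^2z,\qquad
\dot z=-(a+b)\sin z\cos z,\qquad \dot\theta=1 .
\end{equation}

\subsection{Coordinates near the saddle-foci}

Fix $\rho>0$ and $c\in\RR$ with $(1+ca)(1-cb)\ne0$, and define the complex coordinate
\begin{equation}\label{zeta}
\zeta=\exp\big((\rho+ic)\ln r+i\theta\big).
\end{equation}
Add the circle $\{\zeta=0\}$, parametrised by $z$, and use $(\zeta,z)$ as smooth coordinates on the resulting solid torus $\{r\le r_0\}$, which we call a \emph{tube}. The circles $\{r,z\ \text{constant}\}$ are its meridians. Doing this for each $o\in Z$ gives a manifold $M=M^\circ\cup L$, where $L$ is the union of the added circles. By \eqref{polar}, $\partial_\theta$ extends to a smooth vector field $X$ on $M$, given in each tube by
\begin{equation}\label{model}
\dot\zeta=\big((\rho+ic)\ell(z)+i\big)\zeta,\qquad \dot z=-(a+b)\sin z\cos z .
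\end{equation}
Each circle of $L$ contains four equilibria. Those at $z=\pm\pi/2$ are of type $\vv$ and those at $z=0,\pi$ are of type $\ww$, with eigenvalues
\begin{equation}\label{modelEigen}
-\rho b\pm i(1-cb),\ a+b
\qquad\text{and}\qquad
\rho a\pm i(1+ca),\ -(a+b)
\end{equation}
respectively. The four arcs between them are connections $[\vv\to\ww]$. The manifold $W^s(\vv)\setminus\{\vv\}$ is the suspension of a stable branch of $o$, and $W^u(\ww)\setminus\{\ww\}$ is the suspension of an unstable branch.

Let $\At_X$ be the union of $L$ and the trajectories through $\Lambda\setminus Z$.

\begin{lemma}\label{lemModel}
The set $\At_X$ satisfies (P1), and $W^u(\ww)$ meets $W^s(\vv)$ for all equilibria $\vv$ and $\ww$ in $L$.
\end{lemma}

\textbf{Proof:}
By (B3), each stable branch of $o$ is crossed by an unstable arc contained in $\Lambda$. Trajectories starting on the two sides of the crossing point follow the two connections that leave the corresponding equilibrium $\vv$. Hence $\At_X\setminus L$ is dense in $\At_X$, and (P1) follows from the same properties of $g$ on $\Lambda$. An unstable branch of a point of $Z$ is invariant, so it is dense in $\Lambda$ by \eqref{denseArc}. By (B3) it therefore crosses every stable branch.
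\Qed

\subsection{The first return map}

Give $S$ a metric adapted to $\Lambda$, for which the stable and unstable directions are nearly orthogonal. Fix a small compact neighbourhood $U$ of $\Lambda$ with $g(U)\subset\operatorname{int}U$ and $\Lambda=\bigcap_{n\ge0}g^n(U)$. On $U$, fix narrow cone fields $\mathcal C^u$ and $\mathcal C^s$ that are strictly invariant and expanded by $Dg$ and $Dg^{-1}$, respectively.

From now on, $f$ is a $C^2$ vector field \emph{tangent to $L$}, and $\eps=\|f-X\|_{C^2}$ is small. If $S$ is not compact, we work in a fixed compact part of $M$ containing in its interior the tubes and the forward trajectories of $U\setminus Z$, and we regard this part as embedded in a closed manifold.

\begin{lemma}\label{lemReturn}
Outside $L$ we have $1/2\le d\theta(f)\le2$. The first return map $F$ of $f$ is a $C^2$ diffeomorphism from $U\setminus Z$ onto its image, and extends continuously to $U$ by fixing the points of $Z$. In a fixed finite atlas of $S$, the sup norm and the Lipschitz constant of $F-g$ are $O(\eps)$.
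\end{lemma}

\textbf{Proof:}
In a tube write $f-X=(k_1,k_2)\in\CC\times\RR$. Since $k_1(0,z)=0$, both $k_1$ and $\partial_zk_1$ are $O(\eps|\zeta|)$. This is where the $C^2$ topology is needed. In the coordinates $(\ln\zeta,z)$ the perturbation is $(k_1/\zeta,k_2)$. The derivatives of $k_1/\zeta$ with respect to $\ln|\zeta|$, $\arg\zeta$ and $z$ are
$$
\frac{D_\zeta k_1\cdot\zeta-k_1}{\zeta},\qquad
\frac{D_\zeta k_1\cdot(i\zeta)-ik_1}{\zeta},\qquad
\frac{\partial_zk_1}{\zeta},
$$
and all of them are $O(\eps)$. The same bound clearly holds for $k_1/\zeta$, for $k_2$ and for the derivatives of $k_2$. By \eqref{zeta}, $\ln\zeta$ is an invertible real-linear function of $(\ln r,\theta)$. Therefore
\begin{equation}\label{logClose}
\text{$f$ is uniformly $O(\eps)$--close to \eqref{polar} in $C^1$, in the coordinates $(\ln r,z,\theta)$.}
\end{equation}
This gives the bounds for $d\theta(f)$ in the tubes, and elsewhere they hold by compactness.

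Let $\hat f=f/d\theta(f)$ on $M^\circ$. By \eqref{logClose}, in a tube $\hat f-X=e_1\,r\partial_r+e_2\,\partial_z$, where $e_1$, $e_2$ and their derivatives with respect to $\ln r$ and $z$ are $O(\eps)$. In the coordinate $\xi$ this vector field is $(e_1+ie_2)\xi$. Its size is $O(\eps|\xi|)$ and its derivative with respect to $\xi$ is $O(\eps)$.

Consequently, for $\theta\in[0,2\pi]$ we have $\hat f=\partial_\theta+e(x,\theta)$, where $e$ is a time-dependent vector field on $S\setminus Z$ satisfying
$$
|e(x,\theta)|=O\big(\eps\operatorname{dist}(x,Z)\big),\qquad \|D_xe\|=O(\eps).
$$
Its solutions do not reach $Z$ in finite time. By Gronwall's inequality its time-$2\pi$ map $\Psi$ extends continuously to $Z$, and $\Psi-\mathrm{id}$ and $D\Psi-\mathrm{Id}$ are $O(\eps)$ outside $Z$. A continuous map on a disc whose derivative is $O(\eps)$ outside one point has Lipschitz constant $O(\eps)$. Finally, $F=g\circ\Psi$.
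\Qed

In particular $F(U)\subset\operatorname{int}U$, and $DF$ satisfies the cone conditions on $U\setminus Z$. The return time $\tau$ is continuous on $U\setminus Z$ and lies in $[\pi,4\pi]$. Put $\Lambda_F=\bigcap_{n\ge0}F^n(U)$, and let $\At_f$ be the union of $L$ and the $f$--trajectories through $\Lambda_F\setminus Z$. By \eqref{logClose}, $\ln r$ changes by a bounded amount between consecutive returns. Hence
$$
\mathcal V=L\cup\{f^t(x):\ t>0,\ x\in\operatorname{int}U\setminus Z\}
$$
is an open neighbourhood of $\At_f$, and it shows that $\At_f$ is attracting.

\subsection{Geometry near the circles}

The equilibria of $X$ are non-degenerate zeros of $X|_L$. So $f$ has four equilibria on each circle, with the same connections. They are saddle-foci with the same chirality as for $X$, and we keep the names $\vv$ and $\ww$. By Lemma~\ref{lemReturn} there are no other equilibria in $\mathcal V$.

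The four discs $D_j=\{z=\pi/4+j\pi/2\}$ cut a tube into four closed \emph{sectors}, each containing one equilibrium.

\begin{lemma}\label{lemSectors}
\begin{enumerate}
\item The flow crosses the discs $D_j$ transversely, from the $\vv$--sectors into the $\ww$--sectors.
\item The only complete trajectory contained in a sector is its equilibrium.
\item A forward trajectory contained in a tube but not in $L$ never meets the discs, and converges to an equilibrium $\vv$. The same holds for backward trajectories, with $\ww$ in place of $\vv$.
\end{enumerate}
\end{lemma}

\textbf{Proof:}
The first assertion follows from \eqref{polar} and \eqref{logClose}.

Consider a $\vv$--sector, and a small interval around its central value of $z$ on which $\ell<-b/2$. Outside this interval $z$ moves away from it at a definite rate, so a complete trajectory in the sector has $z$ in the interval at all times. Then $r$ grows exponentially in backward time, unless $r=0$. On $L$ only the equilibrium remains in the sector. For $\ww$--sectors reverse the time.

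If a forward trajectory in the tube meets a $\ww$--sector, it stays there by the first assertion and converges to $\ww$ by the second. It then lies in $W^s(\ww)\subset L$. So the trajectories in the third assertion stay in a $\vv$--sector, and converge to $\vv$. The backward case is symmetric.
\Qed

\section{Structural Stability and Physical Measures}\label{secStability}

By a \emph{symmetry of the model} we mean a diffeomorphism of $M$ that preserves $X$, $d\theta$ and $\At_X$, and that maps tubes to tubes in the form $(\xi,\theta)\mapsto(\xi,\theta+\text{const})$. The aim of this section is the following result.

\begin{theorem}\label{thGeneral}
Assume (B1)--(B3). For every $C^2$ vector field $f$ that is tangent to $L$ and $C^2$--close enough to $X$, the set $\At_f$ is a genuine spiral attractor, and there is a topological equivalence $H:\At_X\to\At_f$. If $f$ is equivariant under a finite group of symmetries of the model, then so is $H$.
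\end{theorem}

\subsection{Conjugacy of the return maps}

The classical proof of the stability of hyperbolic sets only uses Lipschitz closeness. We recall it, because $F$ need not be differentiable on $Z$.

\begin{lemma}\label{lemConj}
There is a homeomorphism $\phi:\Lambda\to\Lambda_F$, at distance $O(\eps)$ from the identity, such that $\phi\circ g=F\circ\phi$. It fixes the points of $Z$.
\end{lemma}

\textbf{Proof:}
For $x\in\Lambda$, look for an $F$--orbit of the form $y_n=\exp_{g^n(x)}(u_n)$, $n\in\ZZ$, with $|u_n|\le\delta_0$. The equations are
$$
u_{n+1}-Dg(g^nx)\,u_n=R_n(u_n).
$$
By Lemma~\ref{lemReturn}, $R_n(0)=O(\eps)$ and $\operatorname{Lip}R_n=O(\delta_0+\eps)$. By hyperbolicity, the left-hand side defines an invertible operator on bounded sequences, whose inverse is bounded uniformly in $x$. Fix $\delta_0$ small. For small $\eps$ the contraction principle gives exactly one solution, and its size is $O(\eps)$. Set $\phi(x)=y_0\in\Lambda_F$.

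Uniqueness implies that $\phi\circ g=F\circ\phi$, that $\phi$ fixes $Z$, and that the graph of $\phi$ is closed. So $\phi$ is continuous. It is injective because $g$ is expansive on $\Lambda$. As $\eps\to0$, the set $\Lambda_F$ is contained in arbitrarily small neighbourhoods of $\Lambda$. Hence each orbit in $\Lambda_F$ is a pseudo-orbit of $g$ near $\Lambda$, and is $\delta_0$--shadowed by an orbit in $\Lambda$. By uniqueness, $\phi$ is onto.
\Qed

\subsection{Extension to the connections}

For $x\in\Lambda\setminus Z$ and $t\in\RR$, put $H_0(X^t(x))=\hat f^t(\phi(x))$. This defines a topological equivalence $H_0:\At_X\setminus L\to\At_f\setminus L$ that preserves $\theta$. In the tubes it changes $\xi$ by $O(\eps)$, and $H_0(x)$ tends to $L$ if and only if $x$ does. However, $H_0$ need not extend to $L$, because it does not control $z$ when $r$ is small. We correct this by sliding points along trajectories.

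\begin{proposition}\label{propH}
There is a topological equivalence $H:\At_X\to\At_f$. It commutes with any finite group of symmetries of the model that preserves $f$.
\end{proposition}

\textbf{Proof:}
Let $r_1=r_0/2$, and fix $r_2$ much smaller than $r_1$, independently of $\eps$. For $x\in D_j\cap\At_X$ with $0<r(x)\le r_2$, the \emph{passage} of $x$ is the maximal arc
$$
\{X^t(x):\ -t_-\le t\le t_+\}
$$
contained in $\{r\le r_1\}$. It starts near the middle of a $\vv$--sector and ends near the middle of a $\ww$--sector. The times $t_\pm$ are continuous in $x$ and tend to infinity as $r(x)\to0$. Different passages are disjoint.

For small $\eps$, the image of the passage under $H_0$ stays in the tube, and starts and ends in the same sectors. By Lemma~\ref{lemSectors} it meets the discs exactly once, at a point $x'\in D_j$ that depends continuously on $x$. Write
$$
H_0(X^t(x))=f^{\sigma_x(t)}(x'),\qquad \sigma_x:[-t_-,t_+]\to[-t'_-,t'_+].
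$$
The map $\sigma_x$ is an increasing homeomorphism, with slopes in $[1/2,2]$, and is continuous in $x$.

We claim that $t'_\pm\to\infty$ as $r(x)\to0$. The initial points of the passages accumulate only at points $y$ whose forward $X$--trajectory stays in $\{r\le r_1\}$. The forward $f$--trajectory of $H_0(y)$ stays in the tube, so it never meets a disc, by Lemma~\ref{lemSectors}. Thus $t'_-\to\infty$, and the argument for $t'_+$ is the same. By Lemma~\ref{lemSectors} again, $x'$ converges to the point $L\cap D_j$.

Let $R(x)=\frac1{10}\min\{t_-,t_+,t'_-,t'_+\}$. Define $\tilde\sigma_x$ to be equal to $\sigma_x$ within distance $R$ of the two endpoints, equal to the identity on $[-R,R]$, and affine on the two remaining intervals. It is increasing, because $\sigma_x(-t_-+R)\le-t'_-+2R<-R$, and similarly at the other end. Choose a continuous $\chi:[0,r_2]\to[0,1]$, equal to $1$ near $0$ and to $0$ near $r_2$, and put
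$$
\hat\sigma_x=\chi(r(x))\,\tilde\sigma_x+\big(1-\chi(r(x))\big)\,\sigma_x .
$$
Now define $H$ as follows.
\begin{itemize}
\item On each passage, $H(X^t(x))=f^{\hat\sigma_x(t)}(x')$.
\item On the rest of $\At_X\setminus L$, $H=H_0$.
\item On $L$, $H$ sends each equilibrium to its continuation, and $X^t(L\cap D_j)$ to $f^t(L\cap D_j)$.
\end{itemize}
This is a bijection that preserves oriented trajectories. Since $\At_X$ is compact, it remains to prove continuity.

Outside $L$, continuity is in doubt only at limits of passages with $r(x)\to0$. These limits lie in the local manifolds $W^s(\vv)$ and $W^u(\ww)$. Nearby points of passages are at bounded time from an endpoint, and $R\to\infty$. Hence $H=H_0$ near such a point.

Next let $y_n\notin L$ converge to the point $X^t(L\cap D_j)$. Then $y_n=X^{s_n}(x_n)$ with $s_n\to t$ and $x_n\in D_j$, $r(x_n)\to0$. For large $n$ we have $H(y_n)=f^{s_n}(x'_n)$, and this converges to $f^t(L\cap D_j)$.

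Finally let $y_n\notin L$ converge to $\vv$. Suppose first that $y_n=X^{s_n}(x_n)$ lies in a passage. Then $s_n\to-\infty$ and $s_n+t_-\to\infty$. Since $\hat\sigma_{x_n}$ is increasing and $R\to\infty$, we also have $\hat\sigma_{x_n}(s_n)\to-\infty$ and $\hat\sigma_{x_n}(s_n)+t'_-\to\infty$. So the trajectory of $H(y_n)$ stays in the $\vv$--sector for longer and longer times, in both directions. The same is true if $y_n$ lies in the local stable manifold of $\vv$. By Lemma~\ref{lemSectors}, $H(y_n)\to\vv$. The case of $\ww$ is symmetric, and $H|_L$ is clearly continuous.

A symmetry of the model acts smoothly on the mapping torus of $g$ over all of $S$. If it preserves $f$, then conjugating $H_0$ by it gives another $\theta$--preserving conjugacy between $X$ and $\hat f$, at distance $O(\eps)$ from the identity in that mapping torus. By the uniqueness in the proof of Lemma~\ref{lemConj}, this is $H_0$ again. All later steps are equivariant.
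\Qed

\subsection{Absence of tangencies}

The cone conditions give continuous invariant line fields $E^s\subset\mathcal C^s$ on $U\setminus Z$ and $E^u\subset\mathcal C^u$ on $\Lambda_F\setminus Z$. They are uniformly contracted by $DF$ and by $DF^{-1}$, respectively. A vector outside $E^s$ enters the interior of $\mathcal C^u$ under forward iteration, and a vector outside $E^u$ enters the interior of $\mathcal C^s$ under backward iteration. A \emph{$u$--curve} is a $C^1$ arc in $U\setminus Z$ tangent to $\mathcal C^u$. Its iterates are $u$--curves, and their lengths grow exponentially.

\begin{lemma}\label{lemP123}
The set $\At_f$ satisfies (P1), (P2) and (P3).
\end{lemma}

\textbf{Proof:}
Property (P1) follows from Lemma~\ref{lemModel} and Proposition~\ref{propH}. Periodic trajectories avoid $L$, so they are hyperbolic saddles by the cone conditions.

Consider a compact arc in $U\setminus Z$ that lies in the stable manifold of a periodic trajectory or of an equilibrium $\vv$. Its forward iterates converge uniformly to a periodic orbit of $F$, possibly a point of $Z$. If the arc were not tangent to $E^s$, some subarc would be iterated into arbitrarily long $u$--curves inside small discs. This is impossible, as the cones are narrow. In the same way, the unstable manifolds of periodic trajectories and of the equilibria $\ww$, which lie in $\At_f$, cut the cross-section along curves tangent to $E^u$. This proves (P3).

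By Lemma~\ref{lemModel} and Proposition~\ref{propH}, each $W^u(\ww)$ meets each $W^s(\vv)$. The intersections are transverse, so (P2) holds.
\Qed

\subsection{The physical measure}

The derivative of $F$ may be discontinuous at $Z$, so the usual distortion estimates are not available. We use instead an entropy argument, of the kind used for $C^1$ maps in \cite{CCE,CYZ}, and apply Pesin theory to the smooth flow $f^t$ rather than to $F$.

For $x\in U\setminus Z$, let $\psi(x)$ be the logarithm of the norm of the map induced by $DF(x)$ on $T_xS/E^s(x)$. This function is continuous and bounded. By the choice of the metric and of $U$, it is bounded below by some $\psi_*>0$. Put $\psi=\psi_*$ on $Z$, so that $\psi$ is lower semicontinuous on $U$. For unit vectors $u\in\mathcal C^u(x)$, the norm $|DF^n(x)u|$ is comparable to $\exp\sum_{k<n}\psi(F^kx)$, with uniform constants.

Write $h(\nu)$ for the entropy of an $F$--invariant probability, and $\nu_{x,n}=\frac1n\sum_{k<n}\delta_{F^kx}$.

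\begin{lemma}\label{lemEntropy}
For Lebesgue almost every $x\in U$, each accumulation point $\nu$ of the measures $\nu_{x,n}$ satisfies $h(\nu)\ge\int\psi\,d\nu$.
\end{lemma}

\textbf{Proof:}
Let $\nu$ be invariant, with $h(\nu)<\int\psi\,d\nu$. There are a continuous $\psi_0\le\psi$ and $\eta>0$ such that $h(\nu)+4\eta<\int\psi_0\,d\nu$. Choose $\delta>0$ so small that $\psi_0$ varies by less than $\eta$ on sets of diameter $\delta$, and that any $u$--curve of length between $\delta$ and $\delta\sup\|DF\|$ has its ends more than $\delta/2$ apart.

There is an open neighbourhood $V$ of $\nu$ such that, for large $n$, every $(n,\delta/2)$--separated set of points $x$ with $\nu_{x,n}\in V$ has at most $e^{n(h(\nu)+\eta)}$ elements. Indeed, otherwise we could use shrinking convex neighbourhoods to find larger separated sets whose averaged measures converge to $\nu$. Misiurewicz's estimate in the proof of the variational principle \cite[\S4.5]{KH} would then give $h(\nu)\ge h(\nu)+\eta$. Shrink $V$ so that $\int\psi_0\,d\nu'>\int\psi_0\,d\nu-\eta$ for $\nu'\in V$.

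Let $\beta$ be a $u$--curve shorter than $\delta$, and let $B_n=\{x\in\beta:\nu_{x,n}\in V\}$. Take a maximal subset $E_n\subset B_n$ such that the arc of $\beta$ between any two of its points is mapped by $F^{n-1}$ to an arc longer than $\delta$. Looking at the first iterate at which the length exceeds $\delta$, we see that $E_n$ is $(n,\delta/2)$--separated.

By maximality, each point of $B_n$ is joined to some $x\in E_n$ by an arc whose images under $F^k$, $0\le k<n$, have length at most $\delta$. For $y$ in that arc,
$$
\sum_{k<n}\psi(F^ky)\ \ge\ \sum_{k<n}\psi_0(F^kx)-n\eta\ \ge\ n\Big(\int\psi_0\,d\nu-2\eta\Big).
$$
Hence the length of $B_n$ is at most
$$
C\exp\Big(n\Big(h(\nu)+3\eta-\int\psi_0\,d\nu\Big)\Big)\le Ce^{-n\eta}.
$$
By the Borel--Cantelli lemma, for almost every $x\in\beta$ the sequence $\nu_{x,n}$ has no accumulation point in $V$. By Fubini's theorem the same holds for almost every $x\in U$. Countably many such sets $V$ cover all invariant measures with $h(\nu)<\int\psi\,d\nu$.
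\Qed

Let $\nu$ be an ergodic measure for $F$ with $\nu(Z)=0$, and let $\mu$ be its suspension, an ergodic measure for the flow. The metrics of $S$ and $M$ are comparable on compact subsets of $S\setminus Z$, and almost every orbit returns infinitely often to such a set. So $\mu$ has one negative Lyapunov exponent, one zero exponent, and the positive exponent $\int\psi\,d\nu/\int\tau\,d\nu$. Its stable and unstable directions project along the flow to $E^s$ and $E^u$. By Abramov's formula its entropy is $h(\nu)/\int\tau\,d\nu$.

For a $C^2$ diffeomorphism of a closed manifold, the entropy of an invariant measure is at most the integral of the sum of the positive exponents \cite{Ruelle}. Equality holds if and only if the conditional measures on unstable manifolds are absolutely continuous, and their densities are then positive \cite{LY}. Applying this to the time-one map of $f$ gives
\begin{equation}\label{ruelle}
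h(\nu)\le\int\psi\,d\nu,\qquad\text{with equality if and only if $\mu$ is an SRB measure.}
\end{equation}
For an ergodic measure supported on $Z$ the inequality is strict, since $\psi_*>0$.

The next lemma is Hopf's argument, in the form used in \cite{RRTU}.

\begin{lemma}\label{lemUnique}
There is at most one SRB measure on $\At_f\setminus L$, and its support is $\At_f$.
\end{lemma}

\textbf{Proof:}
Let $\mu_1$ and $\mu_2$ be two such measures. Each $\mu_i$ has a two-dimensional local weak unstable manifold $W_i\subset\operatorname{supp}\mu_i$ in which Lebesgue almost every point is Lyapunov regular and lies in the basin of $\mu_i$.

After moving $W_2$ by the flow, we may assume that it cuts the cross-section along an arc $\beta\subset\Lambda_F\setminus Z$. This arc is tangent to $E^u$ almost everywhere, hence everywhere, so its backward iterates shrink. Therefore $\phi^{-1}(\beta)$ is an arc of an unstable leaf of $g$. By \eqref{denseArc}, some interior point $y$ of $\beta$ has a dense forward orbit in $\Lambda_F$. Since $\At_f\setminus L$ is dense in $\At_f$, it follows that $\operatorname{supp}\mu_2=\At_f$.

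Choose a Pesin block whose intersection with $W_1$ and with the basin of $\mu_1$ has positive area, and let $x$ be a density point of this intersection, belonging to it. The weak stable manifold of $x$ cuts the cross-section along a curve $\beta'$, tangent to $E^s$ at a point $\bar x\in\Lambda_F\setminus Z$ of the trajectory of $x$. For arbitrarily large $n$, the point $F^n(y)$ is arbitrarily close to $\bar x$, and the $u$--curve $F^n(\beta)$ extends a definite length on both sides of it. Hence some $F^n(\beta)$ crosses $\beta'$ transversely, as close to $\bar x$ as we wish.

So an image $W$ of $W_2$ under the flow crosses the local strong stable manifold of $x$ transversely. The stable holonomy of a Pesin block between two transversals is absolutely continuous \cite{PS}. Thus a subset of $W$ of positive area lies in the basin of $\mu_1$. Almost all of $W$ lies in the basin of $\mu_2$, so $\mu_1=\mu_2$.
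\Qed

\textbf{Proof of Theorem~\ref{thGeneral}:}
By Proposition~\ref{propH} and Lemma~\ref{lemP123}, only (P4) remains. For almost every $x\in U$, let $\nu$ be an accumulation point of $\nu_{x,n}$. By Lemma~\ref{lemEntropy}, \eqref{ruelle} and the ergodic decomposition of entropy, almost every ergodic component of $\nu$ gives no mass to $Z$ and suspends to an SRB measure. In particular an SRB measure $\mu$ exists, and its entropy is positive. By Lemma~\ref{lemUnique} it is unique and has support $\At_f$. Hence $\nu_{x,n}$ converges, for almost every $x$, to the measure $\nu$ whose suspension is $\mu$.

If $\varphi$ is continuous on $M$, then $x\mapsto\int_0^{\tau(x)}\varphi(f^tx)\,dt$ is bounded and is continuous outside the $\nu$--null set $Z$. The same holds for $\tau$. So almost every $x\in U$ lies in the basin of $\mu$. Every trajectory attracted to $\At_f$, except those in $L$, meets $U\setminus Z$, and (P4) follows from Fubini's theorem.
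\Qed

\section{Examples}\label{secExamples}

\subsection{An attractor around an axis of rotation}

\begin{lemma}\label{lemPlykin}
For any $a_1,b_1>0$ there is a diffeomorphism $g_1$ of $\RR^2$ satisfying (B1)--(B3), with $Z=\{o\}$ and $g_1(p,q)=(e^{a_1}p,e^{-b_1}q)$ near $o$.
\end{lemma}

\textbf{Proof:}
Start with an orientation preserving diffeomorphism of the plane with a mixing Plykin attractor \cite[\S17.2]{KH}. Only finitely many of its periodic points have a stable branch that misses the attractor \cite{BL}. Let $o$ be any other one. After taking a power and making a $C^1$--small perturbation, we obtain $g_0$ satisfying (B1)--(B3), with $g_0(p,q)=(e^{a_0}p,e^{-b_0}q)$ near $o$.

Let $J$ be the segment from $(a_0,b_0)$ to $(a_1,b_1)$. On a trapping neighbourhood $U$, take an adapted metric and invariant cone fields that are Euclidean and constant near $o$. Take the cones so narrow that the strict cone conditions also hold for all the matrices $\operatorname{diag}(e^{a'},e^{-b'})$ with $(a',b')\in J$.

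Let $\chi:\RR\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. For $s\in[0,1]$, small $r_*,\eta>0$ and $r=|(p,q)|$, put
$$
(a_s,b_s)(r)=(a_0,b_0)+s\,\chi\big(\eta\ln(r/r_*)\big)\,(a_1-a_0,\,b_1-b_0)
$$
(so that, for $s=1$, these functions take the prescribed values near $r=0$). Let $g_s$ be the time-one map of the vector field $(a_s(r)p,-b_s(r)q)$ near $o$, and $g_0$ elsewhere. The derivative of this vector field is $\operatorname{diag}(a_s,-b_s)+O(\eta)$. So near $o$, $Dg_s$ is within $O(\eta)$ of one of the matrices above.

For small $\eta$, all the maps $g_s$ therefore satisfy the cone conditions on $U$, and $g_s(U)=g_0(U)$. Their attractors are hyperbolic, and by structural stability they are conjugate, by conjugacies that fix $o$ and are continuous in $s$. Hence $g_1$ is mixing on its attractor. A point of the attractor on a stable branch of $o$ stays on that branch as $s$ varies, so (B3) holds too.
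\Qed

\textbf{Proof of Theorem~\ref{thA}:}
Reversing the orientation of the normal bundle if necessary, assume $K>0$. Define $\rho,a,b>0$ and $c$ by
$$
\rho=\frac{C_\vv}{E_\vv}+\frac{E_\ww}{C_\ww},\qquad
\frac ba=\frac{C_\vv C_\ww}{E_\vv E_\ww},\qquad
\frac1a+\frac1b=\rho K,\qquad
c=\rho\,\frac{\omega_\ww}{E_\ww}-\frac1a .
$$
Then
$$
\frac{\rho b}{a+b}=\frac{C_\vv}{E_\vv},\qquad
\frac{\rho a}{a+b}=\frac{E_\ww}{C_\ww},\qquad
\frac{1-cb}{\rho b}=\frac{\omega_\vv}{C_\vv},\qquad
\frac{1+ca}{\rho a}=\frac{\omega_\ww}{E_\ww}.
$$
So at each equilibrium the eigenvalues \eqref{modelEigen} are a positive multiple of the prescribed ones.

Let $m$ be the order of $\kappa$. Take $g_1$ from Lemma~\ref{lemPlykin}, with exponents $2\pi a/m$ and $2\pi b/m$, and build the model from $g=g_1^m$. The map
$$
\kappa_0(x,\theta)=\big(g_1^{-1}(x),\,\theta+2\pi/m\big)
$$
has order $m$ and is a symmetry of the model. In the tube it is $(\zeta,z)\mapsto(e^{2\pi i/m}\zeta,z)$.

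The quotient $M^\circ/\kappa_0$ is the mapping torus of $g_1$ on the open annulus $\RR^2\setminus\{o\}$. Since $g_1$ preserves the orientation and the ends of the annulus, this quotient is $\TT^2\times\RR$, and the punctured tube projects to a collar of one end. Hence $M$ is equivariantly diffeomorphic to $\CC\times\EU^1$ with the rotation by $2\pi/m$. This is also an invariant tubular neighbourhood of a circle of fixed points of $\kappa$, with the action of the group generated by $\kappa$.

Transport $X$ to this neighbourhood, and cut it off by an invariant function equal to $1$ on the compact set used in Section~\ref{secLocal}. Equivariant vector fields are tangent to $L$, so Theorem~\ref{thGeneral} gives assertions 1 and 2. Finally, multiply all the vector fields by a fixed positive invariant function with suitable values at the equilibria. This gives assertion 3 and preserves the others.
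\Qed

\textbf{Proof of Corollary~\ref{corPoly}:}
Use the same model with $m=1$, and embed it as a tubular neighbourhood of the circle $L=\{x^2+y^2=1,\ z=0\}$ in $\RR^3$. After a cut-off, $X$ is a smooth vector field on $\RR^3$ tangent to $L$. So it can be written as
$$
X=\varphi\cdot(-y,x,0)+(x^2+y^2-1)X_1+zX_2,
$$
with $\varphi$, $X_1$ and $X_2$ smooth. Approximate these by polynomials, in $C^2$ on a large ball, and apply Theorem~\ref{thGeneral}.
\Qed

\subsection{Attractors that fill the manifold}

Let $N$ be the mapping torus of
$$
A=\begin{pmatrix}2&1\\1&1\end{pmatrix}=\begin{pmatrix}1&1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\1&1\end{pmatrix}
$$
on $\TT^2\setminus\{0\}$. We need two classical facts.
\begin{enumerate}
\item[(i)] $N$ is the complement of the figure-eight knot in $\EU^3$, and the circles $\{r,z\ \text{constant}\}$ near its end are meridians of the knot \cite{BW}.
\item[(ii)] For both pairs $(M,G)$ of Theorem~\ref{thB}, the map $M\to M/G$ is a covering of $\EU^3$ branched over the figure-eight knot. The branching order is $m=3$ for $\TT^3$, where $G$ comes from the crystallographic group $P2_13$ \cite{Dunbar}. It is $m=2$ for $\EU^3$, where the covering factors through the lens space $L(5,2)$ \cite[Ch.~12]{BZ}.
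\end{enumerate}
The assertion on meridians in (i) can be read from the factorisation of $A$. Both factors preserve the positive quadrant, so their product makes no full turn around the puncture. The filling is thus the open book whose monodromy is the product of a right and a left Dehn twist along the standard curves, which is the figure-eight fibration of $\EU^3$.

\medbreak
\textbf{Proof of Theorem~\ref{thB}:}
By (i) and (ii), the complement $M^\circ$ of the rotation axes in $M$ is a regular covering of $N$ with group $G$. Lift the suspension flow to it.

The fundamental group of the fibre $\TT^2\setminus\{0\}$ is the commutator subgroup of $\pi_1(N)$, so it maps onto the commutator subgroup $G'$ of $G$. In both cases $G'$ is abelian, of index $m$. The loop around the puncture is a commutator in the fibre group, so it maps to the identity. Hence the preimage of the fibre has $m$ components, permuted cyclically by the flow. Each is of the form $S\setminus Z$, where $S\to\TT^2$ is an unbranched covering and $Z$ is the preimage of $0$.

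The first return map $g$ to one component is a lift of $A^m$, hence an affine Anosov diffeomorphism of the torus $S$. A meridian maps to an element of order $m$, so $g$ fixes every point of $Z$. After dividing $\theta$ by $m$, we have (B1)--(B3) with $\Lambda=S$ and $a=b$.

Build the model with $\rho=1$, taking $c=0$ for the same chirality and $c=2/b$ for different chirality. The group $G$ acts by symmetries of the model. Both the model and $M$ are obtained from the same $G$--manifold with boundary, by attaching solid tori along the same meridians, with stabilisers acting by rotation about the cores. So they are equivariantly diffeomorphic. Every equivariant vector field is tangent to $L$, and $\At_f=M$ because $U=S$. Theorem~\ref{thGeneral} gives assertions 1 and 2.

If $f$ preserves the volume, then by (P4) the time averages of almost every point converge to the SRB measure. Integrating, the normalised volume equals this measure. This proves assertion 3.

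The form $dp\wedge dq\wedge d\theta$ on $M^\circ$ is invariant under $X$ and $G$. In a tube it equals $r\,dr\wedge dz\wedge d\theta$. Since $|\zeta|=r$ and $\arg\zeta=\theta+c\ln r$, this is the Euclidean volume of the coordinates $(\zeta,z)$, up to sign. So it extends to a smooth volume form on $M$. By Moser's theorem \cite{Moser}, whose proof is made equivariant by averaging, we may choose the identification with $M$ so that this form is a constant multiple of the standard volume. Then $X$ is divergence-free.

The spectral projections of the Hodge Laplacian on vector fields commute with $G$ and preserve divergence-free fields. Applied to $X$, they give approximations in $C^2$ by trigonometric polynomials on $\TT^3$, and by polynomials on $\EU^3$. This proves assertion 4.
\Qed

\section{Chirality and tangencies}

The tangencies of \cite{LR} arise when the transition map along $[\vv\to\ww]$ distorts circles enough for a curve to reverse its winding around $W^u(\ww)$. For a conformal transition map the winding is monotone, as observed there. In \eqref{model} the transition map between two discs $\{z=\text{const}\}$ is multiplication by a complex number, so it is conformal. The surface map $g$ then prevents the invariant manifolds from folding far from the cycle, as they do in \cite{LR2}. Theorem~\ref{thGeneral} shows that both features persist together.

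Chirality plays no part in this. The manifold $M^\circ$ and its flow do not depend on $c$, and the identity of $M^\circ$ extends to a homeomorphism between the fillings obtained for different values of $c$. By \eqref{modelEigen}, the nodes have the same chirality for $c=0$ and different chirality for $c>1/b$. Hence a flow with nodes of the same chirality may be topologically conjugate to one with nodes of different chirality. What does not change with $c$ is the twisting, $K=(1/a+1/b)/\rho$.

We do not know whether every connection without reversals, however far from conformal, occurs in a structurally stable attractor. We have also not studied mixing for the perturbed flows. It would be interesting to know whether the exponential mixing found in \cite{JZ} holds on an open subset of the vector fields of Theorem~\ref{thB}.

\end{document}
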